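\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Higher regressions in the free Matsumoto-Yor property]{The free Matsumoto-Yor property: regressions of arbitrary order and unbounded variables}
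\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free positive $\bX,\bY$ let $\bU=(\bX+\bY)^{-1}$ and $\bV=\bX^{-1}-\bU$. For bounded variables, constant regression of two powers of $\bV$ on $\bU$ is known to characterize the free-GIG and free Poisson laws when the exponents are $(1,-1)$, $(1,2)$ or $(-1,-2)$. We remove the boundedness assumption and prove the characterization for all triples of exponents $\pm(1,k,l)$, where $k\geq2$ and $l$ is any further nonzero integer. We also show that constant regression of the resolvent of $\bV$ at one non-real point suffices, with no moment assumptions. The proofs combine an identity for two resolvents with a count of poles on an algebraic curve.
\end{abstract}
\maketitle

\section{Introduction}

Matsumoto and Yor \cite{MY} found that the map
$$(X,Y)\mapsto(U,V)=\left(\frac1{X+Y},\ \frac1X-\frac1{X+Y}\right)$$
preserves independence when $X$ has a generalized inverse Gaussian (GIG) law and $Y$ has a matching Gamma law. Letac and Weso\l{}owski \cite{LW} proved that no other non-degenerate laws behave in this way. Weso\l{}owski \cite{W} weakened independence of $U$ and $V$ to constant regression of $V$ and $V^{-1}$ on $U$. Chou and Huang \cite{CH} treated conditions linking consecutive powers of $V$.

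The free counterpart is due to Szpojankowski \cite{Sz}. It concerns free positive variables $\bX,\bY$ and
\begin{equation}\label{UV}
\bU=(\bX+\bY)^{-1},\qquad \bV=\bX^{-1}-(\bX+\bY)^{-1},
\end{equation}
and the laws involved are the free-GIG and the free Poisson law. For a nonzero integer $k$ consider the condition
\begin{equation*}
\varphi\left(\bV^k\mid\bU\right)=m_k\bI .\tag{$\mathrm C_k$}
\end{equation*}
Szpojankowski showed that $(\mathrm C_1)$ and $(\mathrm C_{-1})$ together characterize these laws. \'Swieca \cite{Sw} reproved this and added the pairs of exponents $(1,2)$ and $(-1,-2)$, using subordination and Boolean cumulants. Both papers deal with bounded variables, and we know of no characterization involving an exponent $|k|\geq3$. For some other regression problems boundedness was removed by Ejsmont, Franz and Szpojankowski \cite{EFS}.

Here $\bX$, $\bX^{-1}$ and $\bY$ may all be unbounded. We prove that each of the following assumptions forces $\bX$ to be free-GIG and $\bY$ to be free Poisson.
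\begin{enumerate}
\item Conditions $(\mathrm C_1)$, $(\mathrm C_k)$, $(\mathrm C_l)$ hold for some $k\geq2$ and some $l\notin\{0,1,k\}$ (Theorem \ref{thplus}).
\item Conditions $(\mathrm C_{-1})$, $(\mathrm C_{-k})$, $(\mathrm C_l)$ hold for some $k\geq2$ and some $l\notin\{0,-1,-k\}$ (Theorem \ref{thminus}).
\item One of the three pairs of conditions from \cite{Sw} holds, or $(v\bI-\bV)^{-1}$ has constant regression on $\bU$ for two values of $v$ outside $[0,\infty)$ (Theorem \ref{thpairs}).
\end{enumerate}
In (1) and (2) the exponents can be arbitrarily large, and no arithmetic relation between them is required. Statement (3) contains the main theorems of \cite{Sw} and gives the free Letac-Weso\l{}owski theorem without moment assumptions. We do not settle whether every \emph{pair} of exponents is enough; see Remark \ref{open}.

In \cite{Sw} each of the exponents $\pm1,\pm2$ is translated into an equation for the subordination functions by a separate calculation. We derive one identity, Proposition \ref{key}, which does this for all exponents at once. It comes from Voiculescu's liberation derivation \cite{V}. Two regression conditions then place the subordination functions on an algebraic curve, whose degree may grow with the exponent. We do not solve the equation of this curve. Instead we use the third condition to show that a certain function on it has too few poles to be non-constant.

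Sections \ref{background} and \ref{MYsec} collect the tools and the facts about the two distributions. Section \ref{analytic} contains the identity and its first consequences. The characterizations are stated and proved in Section \ref{main}.

\section{Background and notation}\label{background}

\subsection{Unbounded variables and conditional expectation}
Let $\calA$ be a von Neumann algebra with a faithful normal tracial state $\varphi$. Random variables are operators affiliated with $\calA$. They form a $*$-algebra whose operations are continuous for convergence in measure, and $\varphi$ is continuous in measure on norm bounded sets. Self-adjoint variables are free if their spectral projections generate free algebras; see \cite{BV}.

\emph{Throughout the paper $\bX$ and $\bY$ are free, positive and self-adjoint, $\bX$ has trivial kernel, and $\bY$ is not a multiple of $\bI$.} The variables $\bU,\bV$ are given by \eqref{UV}. Thus $\bV\geq0$ and $\bV=\bX^{-1}\bY\bU\neq0$. Condition $(\mathrm C_k)$ includes the requirement that $\bV^k$ exists and is integrable. It says that $\varphi(f(\bU)\bV^k)=m_k\varphi(f(\bU))$ for bounded Borel $f$. We write $m_j=\varphi(\bV^j)>0$ whenever this is finite.

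We shall use the bounded truncations $\bX_n=\min(n,\max(\bX,1/n))$ and $\bY_n=\min(n,\bY)$.

\begin{lemma}\label{bounded}
There is $\delta>0$ such that $\bX+\bY\geq\delta\bI$, and $\bX_n+\bY_n\geq\delta\bI$ for large $n$. In particular $\bU$ is bounded.
\end{lemma}
\begin{proof}
Let $\bP,\bQ$ be the spectral projections of $\bX,\bY$ for $[0,\eps)$. For small $\eps$ their traces satisfy $p+q<1$. The law of a product of free projections \cite[Example 3.6.7]{VDN} gives $\|\bP\bQ\|\leq\sqrt{p(1-q)}+\sqrt{q(1-p)}<1$. Hence $\|\bP+\bQ\|\leq1+\|\bP\bQ\|<2$. Both sums in the statement dominate $\eps(2\bI-\bP-\bQ)$.
\end{proof}

\subsection{Subordination}
We write $G_\bY$ for the Cauchy-Stieltjes transform of $\bY$ and $r_\bY(s)=G_\bY^{-1}(s)-1/s$ for its $r$-transform. The operator $\bK=\bU^{1/2}\bY\bU^{1/2}$ is a positive contraction different from $0$ and $\bI$. For $z\leq0$ put
$$\bR=(z\bI-\bX-\bY)^{-1},\qquad g=\varphi(\bR),\qquad \rho=\frac{\varphi(\bK(z\bR-\bI))}{g},\qquad\omega=z-\rho .$$
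These functions of $z$ are analytic on $(-\infty,0]$. They satisfy
\begin{equation}\label{signs}
g<0,\qquad\rho>0,\qquad \omega g-1=\varphi\big((\bI-\bK)(z\bR-\bI)\big)<0,\qquad\lim_{z\to-\infty}\rho g=0 .
\end{equation}
For bounded variables $\rho g=\varphi(\bY\bR)$. Biane's theorem \cite{B} says that $\varphi(\bR\mid\bY)=(\omega_2(z)\bI-\bY)^{-1}$ in the upper half-plane, for a scalar function $\omega_2$. It follows that $\omega_2=\rho+1/g$, and $\omega$ is the other subordination function. By \eqref{signs} we have $\rho+1/g<z$ on the negative half-line. So by continuity, and then by truncation in the unbounded case,
\begin{equation}\label{sub}
G_\bY(\rho+1/g)=g,\qquad z<0 .
\end{equation}

\subsection{Freeness and derivations}
In this subsection $\bX,\bY$ are bounded. Let $\partial$ be the derivation on non-commutative polynomials with $\partial\bX=0$ and $\partial\bY=\bI\otimes\bI$. Put
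$$\Omega(\bP\otimes\bQ)=\varphi(\bY\bP)\varphi(\bQ)-\varphi(\bP)\varphi(\bY\bQ).$$
Then
\begin{equation}\label{loop}
\Omega(\partial\bP)=0
\end{equation}
for every polynomial $\bP$. This is the vanishing of the liberation gradient of a free pair \cite{V}. Indeed, $\Omega\circ\partial=(\varphi\otimes\varphi)\circ\delta$, where the derivation $\delta$ kills $\bX$ and sends $f(\bY)$ to $f(\bY)\otimes\bI-\bI\otimes f(\bY)$. It maps an alternating product of centered elements to a combination of tensors in which at least one leg is again such a product.

Formula \eqref{loop} passes to limits of pairs $(\bP,\partial\bP)$ in the operator norm and the projective tensor norm. By the Neumann series it therefore holds for expressions that also involve inverses of positive invertible elements, with the rule $\partial(\bP^{-1})=-\bP^{-1}(\partial\bP)\bP^{-1}$.

\subsection{Places of a function field}
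Let $\calF$ be a field of algebraic functions of one variable over $\C$. Its places are the points of its compact Riemann surface. A place defines a non-archimedean absolute value $|f|=e^{-\operatorname{ord}f}$, which we extend to the completed algebraic closure. Nonzero complex numbers have absolute value $1$.

Once a place is fixed, $f\equiv f'$ means $|f-f'|<1$. If $|f|\leq1$, then $\bar f$ is the complex number with $f\equiv\bar f$. For polynomials and power series both notations are applied coefficientwise. The implicit function theorem gives the following.

\begin{lemma}\label{ift}
Let $\calF=\C(f,f')$ and $\calP(f,f')=0$, where the rational function $\calP$ is regular at $(0,c)$ and $c$ is a simple zero of $\calP(0,\cdot)$. Then there is at most one place with $f\equiv0$ and $f'\equiv c$, and $f$ has a simple zero there.
\end{lemma}

The next lemma is in the spirit of Skolem's $p$-adic method for zeros of linear recurrences.

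\begin{lemma}\label{roots}
Let $A,D$ be polynomials in $w$ with coefficients of absolute value at most $1$, and let $D(0)\neq0$. Suppose that $\bar D$ has a zero of order exactly two at $0$, and that $\bar A/\bar D=r_0+r_1w+\cdots$ with $r_0r_1\neq0$. If $A/D=\sum_{j\geq2}c_jw^j$, then $c_j=0$ for at most one $j\geq2$.
\end{lemma}
\begin{proof}
Weierstrass preparation and division give
$$\frac AD=\sum_{j\geq0}e_jw^j+\frac{q(w)}{(1-x_1w)(1-x_2w)},$$
where $e_j\equiv r_j$, $\deg q\leq1$ and $\Lambda:=|x_1|\geq|x_2|>1$. Let $u_j$ be the Taylor coefficients of the last fraction. Then $|u_0|=|u_1|=1$, and $c_j=0$ implies $|u_j|\leq1$. For $j\geq2$,
$$u_j=u_1\sigma_{j-1}-x_1x_2u_0\sigma_{j-2},\qquad\text{where }\sigma_n=\sum_{i=0}^nx_1^ix_2^{n-i}.$$
If $x_2/x_1\equiv0$ or $x_2/x_1\equiv1$, then $|\sigma_n|=\Lambda^n$. In that case $|u_j|=|x_2|\Lambda^{j-1}>1$, and no $c_j$ with $j\geq2$ vanishes.

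Otherwise $|x_2|=|x_1-x_2|=\Lambda$, and $u_j=a_1x_1^j+a_2x_2^j$ with $|a_1|=1$. Put $\xi=x_1/x_2$ and $\eta=-a_2x_2/(a_1x_1)$. Then $|\xi^{j-1}-\eta|=|u_j|\Lambda^{-j}$, and in particular $|1-\eta|=\Lambda^{-1}$. Suppose $c_k=c_l=0$ with $2\leq k<l$. Then $\eta^{l-1}$ and $\eta^{k-1}$ both lie within $\Lambda^{-2}$ of $\xi^{(k-1)(l-1)}$. This contradicts $|\eta^{l-1}-\eta^{k-1}|=|\eta-1|=\Lambda^{-1}$.
\end{proof}

\section{Free Matsumoto-Yor property}\label{MYsec}

For $\lambda,\alpha>0$, the free Poisson law $\nu(\lambda,1/\alpha)$ is the law with $r$-transform $\lambda/(\alpha-s)$. For real $\lambda$ and $\alpha,\beta>0$, the free-GIG law $\mu(\lambda,\alpha,\beta)$ of \cite{F} has density
$$\frac1{2\pi}\sqrt{(x-x_-)(x_+-x)}\left(\frac\alpha x+\frac{\beta}{\sqrt{x_-x_+}\,x^2}\right)$$
on $[x_-,x_+]\subset(0,\infty)$. The endpoints are determined by
$$1-\lambda+\alpha\sqrt{x_-x_+}=\beta\,\frac{x_-+x_+}{2x_-x_+},\qquad 1+\lambda+\frac\beta{\sqrt{x_-x_+}}=\alpha\,\frac{x_-+x_+}2 .$$
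All our theorems have the same conclusion:
\begin{equation}\label{GIG}
\bX\sim\mu(-\lambda,\alpha,\beta)\quad\text{and}\quad\bY\sim\nu(\lambda,1/\alpha)\qquad\text{for some }\lambda,\alpha,\beta>0 .
\end{equation}
In the other direction, if \eqref{GIG} holds with $\lambda>1$, then $\bU$ and $\bV$ are free \cite{Sz}, so all the regression conditions considered here hold. We need two more known facts.

\begin{lemma}[{\cite[proof of Theorem 4.1]{Sz}; see \cite[Lemma 3.1]{Sw}}]\label{quadratic}
Let $G$ be the Cauchy-Stieltjes transform of a probability measure with compact support in $(0,\infty)$. If
$$z^2G^2-(\alpha z^2-(\lambda-1)z-\beta)G+\alpha z+\delta=0$$
with $\alpha,\beta,\delta>0$ and real $\lambda$, then the measure is $\mu(\lambda,\alpha,\beta)$.
\end{lemma}

\begin{lemma}[{\cite[Remark 2.1]{Sz}; see also \cite{HS}}]\label{conv}
For $\lambda,\alpha,\beta>0$ we have $\mu(-\lambda,\alpha,\beta)\boxplus\nu(\lambda,1/\alpha)=\mu(\lambda,\alpha,\beta)$.
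\end{lemma}

\section{Analytic form of the regression conditions}\label{analytic}

\subsection{An identity for two resolvents}
Let $b=\varphi(\bU)$ and $a=\varphi(\bU^2)$. For $z<0$ define
\begin{equation}\label{coords}
t=\frac1{g+b},\qquad y=\frac1\omega-\frac1z,\qquad p=t\left(g-\frac1\omega\right),\qquad S=yp+\frac{(1-p-bt)^2}{t}.
\end{equation}
As $z$ runs from $-\infty$ to $0$, the function $t$ increases from $1/b$ to $+\infty$. The functions $y,p,S$ are positive by \eqref{signs}. Since $1-p-bt=t/\omega$ and $y=\rho/(z\omega)$, we also have
\begin{equation}\label{Srho}
S=t\left(yg+\frac1{z\omega}\right)=ty\left(g+\frac1\rho\right).
\end{equation}
For $v\in\C\setminus[0,\infty)$ let $w=1/v$ and $\bW=v(v\bI-\bV)^{-1}$. We introduce functions of $v$ alone,
$$M_j=\varphi(\bU^j\bW)\quad(j=0,1,2),\qquad\psi=M_0-1,\qquad\chi=M_1-bM_0,$$
and functions of both variables,
$$\Phi=t\varphi\big((\bR+\bU)\bW\big),\qquad L=M_0+t\chi,\qquad B=1-twM_2,\qquad\Delta=B-ywL+Sw\psi .$$

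\begin{proposition}\label{key}
For all $z<0$ and $v\in\C\setminus[0,\infty)$,
\begin{equation}\label{keyeq}
\Phi\,\Delta=B\,(L-p\psi).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{bounded}, the operators $\bU,\bR,\bK,\bW$ built from $\bX_n,\bY_n$ are uniformly bounded and converge in measure to those built from $\bX,\bY$. So we may assume that $\bX,\bX^{-1},\bY$ are bounded. By analyticity we may assume $v<0$. Put
$$\bS=(v\bI-\bV)^{-1},\qquad\bN=\bU-\bU\bS\bU,\qquad\bN'=\bU\bS\bX^{-1}=\bU\bW-\bN .$$
From $\partial\bU=-\bU\otimes\bU$ we get $\partial\bS=\bS\bU\otimes\bU\bS$ and $\partial(\bU\bS)=-\bN\otimes\bU\bS$. Hence
$$\partial\bR=\bR\otimes\bR,\qquad\partial\bN'=-\bN\otimes\bN',\qquad\partial\bN=-\bN\otimes\bN .$$
Write $n=\varphi(\bN)$, $n'=\varphi(\bN')$ and $f=\varphi(\bR\bN)$. Note that $\varphi(\bY\bN')=\varphi(\bV\bS)=\psi$. Applying \eqref{loop} to $\bN'$, $\bR\bN$ and $\bR\bN'$ gives
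\begin{align*}
n'\varphi(\bY\bN)&=n\psi,\\
(g+n)\varphi(\bY\bR\bN)&=\big(\rho g+\varphi(\bY\bN)\big)f,\\
\rho g\,\varphi(\bR\bN')-g\,\varphi(\bY\bR\bN')&=n'\varphi(\bY\bR\bN)-\psi f .
\end{align*}
Multiply the third equation by $(g+n)/g$ and use the first two. The result is
\begin{equation}\label{step}
(g+n)\big(\rho\,\varphi(\bR\bN')-\varphi(\bY\bR\bN')\big)=f(\rho n'-\psi).
\end{equation}
Let $e=g+M_1=g+n+n'$. The relations $z\bR\bU=\bR+\bU$ and $\bX^{-1}\bY\bU=\bV$ yield
$$g+n=\frac Bt,\qquad f=\frac{B-w\Phi/z}{tz},\qquad\varphi(\bR\bN')=\frac\Phi{tz}-f,\qquad\varphi(\bY\bR\bN')=\varphi(\bR\bS\bV)=\frac\Phi t-e .$$
Thus \eqref{step} reads $B(ze-\omega\Phi/t)=(B-w\Phi/z)(\rho e-\psi)$, or equivalently
$$\Phi\left(B-wy\,te+\frac{tw\psi}{z\omega}\right)=B\left(te+\frac{t\psi}\omega\right).$$
Now substitute $te=L-tg\psi$ and use \eqref{Srho}.
\end{proof}

\subsection{Consequences of constant regression}
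Let $\Phi_j=t\varphi((\bR+\bU)\bV^j)$. If $\bV^n$, respectively $\bV^{-n}$, is integrable, then in $L^1$
$$\bW=\sum_{j=0}^nw^j\bV^j+o(w^n)\quad(w\uparrow0),\qquad\text{respectively}\qquad\bW=-\sum_{j=1}^nv^j\bV^{-j}+o(v^n)\quad(v\uparrow0).$$
We call these the expansions in $w$ and in $v$. Condition $(\mathrm C_k)$ gives
\begin{equation}\label{coef}
\varphi(\bU\bV^k)=bm_k,\qquad\varphi(\bU^2\bV^k)=am_k,\qquad\Phi_k=m_k .
\end{equation}
In other words, the corresponding coefficients of $\Phi$, $L$, $M_0$ and $M_2/a$ coincide.

When working with an expansion of order $n$, we replace each $M_j$ by its Taylor polynomial of degree $n$, and $\Phi$ by the power series $B(L-p\psi)/\Delta$. This does not change the coefficients of $\Phi$ up to order $n$. Indeed, $\Delta$ has constant term $1$ as a polynomial in $w$, and $v\Delta$ has constant term $-S\neq0$ as a polynomial in $v$. We always take the largest $n$ allowed by the conditions assumed.

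\begin{lemma}\label{linear}
Let $Z=S-atp$.
\begin{enumerate}
\item If $\varphi(\bW\mid\bU)$ is scalar for a given $v$, then at this $v$ and for all $z<0$
\begin{equation}\label{lin}
Z\,wM_0\psi=y\,wM_0^2-p\,\psi .
\end{equation}
\item $(\mathrm C_1)$ implies $y=m_1p$. Together with $(\mathrm C_2)$ it implies $m_1Z=2m_1y-m_2p$.
\item $(\mathrm C_{-1})$ implies $m_{-1}Z=p$. Together with $(\mathrm C_{-2})$ it implies $m_{-2}Z=m_{-1}^2y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $\Phi=L=M_2/a=M_0$, and \eqref{keyeq} becomes \eqref{lin}. In (2), by \eqref{coef}, the same substitution shows that \eqref{lin} holds up to $o(w)$, respectively $o(w^2)$. In (3) it shows that \eqref{lin} multiplied by $v$ holds up to $o(v)$, respectively $o(v^2)$. Compare coefficients.
\end{proof}

The last step of each characterization is the following. It parallels the corresponding steps in \cite{Sz,Sw}.

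\begin{proposition}\label{finish}
If $y=cp$ and $Z=c'y$ for some constants $c,c'$, then \eqref{GIG} holds.
\end{proposition}
\begin{proof}
We have $c>0$ because $y,p>0$. By \eqref{Srho},
$$1/\rho=a/c+c'(g+b)-g=c_0-c_1g$$
with constants $c_0,c_1$, which are necessarily real. Let $z\to-\infty$. Then $g\to0$ and $\rho g\to0$ while $\rho>0$, so $c_0>0$.

By \eqref{sub}, $G_\bY$ extends analytically to a neighborhood of infinity. Thus $\bY$ is bounded and $r_\bY(s)=1/(c_0-c_1s)$. The variance $c_1/c_0^2$ of $\bY$ is positive. Hence $\bY\sim\nu(\lambda,1/\alpha)$ and $\rho=\lambda/(\alpha-g)$, where $\lambda=1/c_1$ and $\alpha=c_0/c_1$.

The relation $y=cp$ says that $\rho(g+b)=cz((z-\rho)g-1)$. With $\beta=\lambda/c$ this is
$$z^2g^2-(\alpha z^2-(\lambda-1)z-\beta)g+\alpha z+\beta b=0 .$$
Divide by $z$ and apply the implicit function theorem at $(1/z,zg)=(0,1)$. It shows that $g$ is analytic at infinity, so $\bX+\bY$ and $\bX$ are bounded. Lemmas \ref{bounded} and \ref{quadratic} give $\bX+\bY\sim\mu(\lambda,\alpha,\beta)$. The law of $\bX$ now follows from Lemma \ref{conv} and additivity of the $r$-transform.
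\end{proof}

\section{Characterization theorems}\label{main}

Recall that $\bX,\bY$ are free, positive and possibly unbounded, that $\bX$ has trivial kernel, and that $\bY$ is not scalar.

\subsection{The case of two conditions}

\begin{theorem}\label{thpairs}
Each of the following assumptions implies \eqref{GIG}:
\begin{enumerate}
\item $(\mathrm C_k)$ and $(\mathrm C_l)$ hold, where $(k,l)$ is $(1,-1)$, $(1,2)$ or $(-1,-2)$;
\item $\varphi\left((v\bI-\bV)^{-1}\mid\bU\right)$ is scalar for two distinct $v\in\C\setminus[0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), Lemma \ref{linear} gives the hypotheses of Proposition \ref{finish}.

In case (2), note that $M_0/v$ and $\psi=\varphi(\bV(v\bI-\bV)^{-1})$ are Cauchy-Stieltjes transforms of nonzero positive measures on $[0,\infty)$. So they do not vanish off this half-line, and \eqref{lin} can be written as
$$Z=\frac{M_0}{M_0-1}\,y-\frac v{M_0}\,p .$$
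The two coefficients on the right determine $v$. Subtracting the equations for the two values of $v$ therefore gives a nontrivial linear relation between the positive functions $y$ and $p$. Hence $y=cp$, and then $Z=c'y$.
\end{proof}

\begin{corollary}
If $\varphi\left((v\bI-\bV)^{-1}\mid\bU\right)$ is scalar for one non-real $v$, then \eqref{GIG} holds. In particular, \eqref{GIG} holds whenever $\bU$ and $\bV$ are free.
\end{corollary}
\begin{proof}
Taking adjoints gives the same condition at the complex conjugate of $v$.
\end{proof}

\subsection{The case $(1,k,l)$}

\begin{theorem}\label{thplus}
Let $k\geq2$ and $l\notin\{0,1,k\}$ be integers. If $(\mathrm C_1)$, $(\mathrm C_k)$ and $(\mathrm C_l)$ hold, then $\bX\sim\mu(-\lambda,\alpha,\beta)$ and $\bY\sim\nu(\lambda,1/\alpha)$ for some $\lambda,\alpha,\beta>0$.
\end{theorem}

By Theorem \ref{thpairs} we may assume $k\geq3$. After multiplying $\bX$ and $\bY$ by a common constant we may assume $m_1=1$. Then $p=y$ by Lemma \ref{linear}, so
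\begin{equation}\label{Splus}
S=y^2+(1-y-bt)^2/t .
\end{equation}
Let $\calF=\C(t,y)$, a field of meromorphic functions of $z<0$. By \eqref{coords} it contains $g$, $\omega$ and $z$. Put
$$E=aty+(2-m_2)y-S .$$
By Proposition \ref{finish} it suffices to prove that $E=0$.

In the expansion in $w$ we have $\psi=w+m_2w^2+\cdots$, while $\chi$ and $M_2-aM_0$ are divisible by $w^2$. Hence \eqref{keyeq} gives
\begin{equation}\label{Eeq}
(\Phi-L)\Delta=ywL^2-Sw\psi L-yB\psi=Ew\psi L+y\left(q_0w^3+q_1tw^3+q_2t^2w^4\right)
\end{equation}
with $q_i\in\C[w]$. For $j\leq k$ the coefficient of $w^j$ in $\Phi-L$ is $t(\varphi(\bR\bV^j)-gm_j)$. It vanishes for $j=k$, and by \eqref{Eeq} it equals $E$ for $j=2$. Since $z\bR\to\bI$ boundedly and strongly,
\begin{equation}\label{decay}
E=o(1/z)\qquad\text{as }z\to-\infty .
\end{equation}

\begin{lemma}\label{oneplace}
The field $\calF$ is a function field of one variable. It has at most one place with $|t|>1$ and $y/t\equiv a$, and $t$ has a simple pole there.
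\end{lemma}
\begin{proof}
Put $u=1/t$, $\eta=y/t$ and $w=us$. Then $u^2S=\eta^2+u(u-\eta-b)^2$, and $B$, $L$, $y\psi$, $\Delta$ become polynomials in $u,\eta,s$. At $u=0$ the formula for $\Phi$ reduces to
$$\frac{(1-as)(1-\eta s)}{1-(a+\eta)s+\eta^2s^2}=1+\frac{\eta(a-\eta)s^2}{1-(a+\eta)s+\eta^2s^2}.$$
So $u^k(\Phi_k-m_k)=0$ is a polynomial relation $\calP(u,\eta)=0$. Here $\calP(0,\eta)=\eta(a-\eta)q(\eta)$ for a polynomial $q$ with $q(a)=(k-1)a^{k-2}\neq0$. The relation is nontrivial and $t$ is non-constant, which proves the first claim. The second follows from Lemma \ref{ift}.
\end{proof}

\begin{lemma}\label{polesE}
At every pole of $E$ we have $|t|>1$, $y/t\equiv a$ and $|E|\leq|t|$.
\end{lemma}
\begin{proof}
At a pole of $E$ the number $\Lambda=\max(|t|,|y|,|S|^{1/2})$ exceeds $1$. Choose $\eps$ with $|\eps|=1/\Lambda$. Let $\hat t,\hat y,\hat S$ be the complex numbers congruent to $\eps t,\eps y,\eps^2S$. They are not all zero, and by \eqref{Splus}
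\begin{equation}\label{hat}
\hat t=0\quad\text{or}\quad\hat S=\hat y^2 .
\end{equation}

Suppose first that $|E|\leq|ty|/\Lambda$. Then $|E|\leq\min(|t|,|y|)$ and $|ty|>\Lambda$. By \eqref{Splus}, $|S-y^2|\leq\Lambda^2/|t|<\Lambda|y|$, so $\hat S=\hat y^2$. Moreover
$$|y(at-y)|=|E+(S-y^2)-(2-m_2)y|<\Lambda|y| .$$
Hence $\hat y=a\hat t\neq0$, and the assertion follows.

It remains to rule out the case $|E|>|ty|/\Lambda$. Put $w=\eps s$ in \eqref{Eeq}. The terms containing the $q_i$ have coefficients of absolute value at most $|\eps|^2\max(1,|ty|/\Lambda)<|\eps^2E|$. Therefore
$$\frac{\Phi-L}{\eps^2E}\equiv\frac{s^2}{1-(a\hat t+\hat y)s+\hat Ss^2},$$
and the coefficient of $s^k$ on the right must vanish. If $\hat S=0$, this forces $\hat y=-a\hat t\neq0$, contrary to \eqref{hat}. So $\hat S\neq0$, and we may put $\theta=a\hat t\hat y/\hat S$. If $\theta=1$, then \eqref{hat} shows that the denominator is $(1-\hat ys)^2$ with $\hat y\neq0$, and the coefficient does not vanish. Thus $\theta\neq1$.

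Now return to the variable $w$. We have $|S|=\Lambda^2$ and $ty/S\equiv\theta/a$, and by \eqref{hat} also $t^2/S\equiv\theta^2/a^2$. Hence
\begin{equation}\label{reduced}
\frac\Delta S\equiv w\left(\psi-\frac\theta a\chi\right),\qquad\frac{B(L-y\psi)}S\equiv\frac{\theta M_2}a\,w\left(\psi-\frac\theta a\chi\right).
\end{equation}

Let $l\geq2$. Write $\Phi-M_2/a=A/D$ with $D=\Delta/S$. By \eqref{reduced}, $\bar D=w^2+\cdots$ and
$$\bar A/\bar D=(\theta-1)M_2/a=(\theta-1)(1+w+\cdots).$$
By \eqref{coef} the coefficients of $w^0,w^1,w^k,w^l$ in $A/D$ vanish. This contradicts Lemma \ref{roots}.

Let $l<0$. After multiplication by $v$, the congruences \eqref{reduced} hold in the same way for the expansion in $v$. There $\psi-\theta\chi/a$ has constant term $-1$, so we can divide and obtain $\Phi\equiv\theta M_2/a$. The coefficient of $v^{-l}$ gives $m_l=\theta m_l$, again a contradiction.
\end{proof}

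\begin{proof}[Proof of Theorem \ref{thplus}]
Suppose that $E$ is not constant. By Lemmas \ref{oneplace} and \ref{polesE} it has exactly one pole, which is simple. So $\calF=\C(E)$, and $1/z$ is a rational function of $E$. Both $E$ and $1/z$ tend to $0$ as $z\to-\infty$, hence $1/z=O(E)$. This contradicts \eqref{decay}. So $E$ is constant, and $E=0$ by \eqref{decay}.
\end{proof}

\subsection{The case $(-1,-k,l)$}

\begin{theorem}\label{thminus}
Let $k\geq2$ and $l\notin\{0,-1,-k\}$ be integers. If $(\mathrm C_{-1})$, $(\mathrm C_{-k})$ and $(\mathrm C_l)$ hold, then $\bX\sim\mu(-\lambda,\alpha,\beta)$ and $\bY\sim\nu(\lambda,1/\alpha)$ for some $\lambda,\alpha,\beta>0$.
\end{theorem}

By Theorem \ref{thpairs} we may assume that neither $1$ nor $-2$ is among the exponents. If $l<0$, we may interchange $-k$ and $l$. So either $k\geq4$, or $k=3$ and $l\geq2$. Rescale so that $m_{-1}=1$, and put
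$$\tau=1+at,\qquad P=1/p,\qquad\gamma=y/p,\qquad\calF=\C(t,P).$$
Lemma \ref{linear} gives $Z=p$, that is $S=p\tau$. By \eqref{coords} this means
\begin{equation}\label{gamma}
\gamma=\tau P-\frac{\big((1-bt)P-1\big)^2}{t}.
\end{equation}

We use the expansion in $v$. Let $\Pi=-M_2/a=v+hv^2+\cdots$, where $h=\varphi(\bU^2\bV^{-2})/a>0$. We have $\psi=-1-v+\cdots$ and $vB=\tau\Pi-(\Pi-v)$. The polynomial $L+v$ is divisible by $v^2$ and has degree at most one in $t$. Identity \eqref{keyeq} takes the form $-\Phi-\Pi=A/D$, where
\begin{equation}\label{AD}
\begin{aligned}
D&=\gamma L-\tau\psi-PvB,\\
A&=vB(PL-\psi)-\Pi D=PvB(L+\Pi)+(\Pi-v)\psi-\gamma\Pi L .
\end{aligned}
\end{equation}
By \eqref{coef} the coefficients of $v^0,v^1,v^k$ in $A/D$ vanish. If $l<0$, so does the coefficient of $v^{-l}$. The coefficient of $v^2$ is
$$F=\frac{\gamma-h}\tau=\Phi_{-2}-h .$$
This function is bounded as $z\to-\infty$. It tends to $0$ as $z\to0$, because then $t(\bR+\bU)\to\bU^2/a$ in norm. It suffices to show that $F$ is constant. Indeed, then $F=0$, so $y=hp$ and Proposition \ref{finish} applies.

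Regard $\tau,P,\gamma$ in \eqref{AD} as independent variables and put $v=\tau s$. Then $D/\tau$ and $A/\tau^2$ are polynomials, and $D/\tau$ has constant term $1$ in $s$. At $\tau=0$ they equal $1-\gamma s$ and $(\gamma-h)s^2$. So the coefficient of $v^k$ in $A/D$ is $\tau^{1-k}\calP(\tau,P,\gamma)$, where $\calP$ is a polynomial and
\begin{equation}\label{calP}
\calP(0,P,\gamma)=(\gamma-h)\gamma^{k-2}.
\end{equation}
After substitution of \eqref{gamma}, the equation $\calP=0$ is a nontrivial relation between $t$ and $P$. Thus $\calF$ is a function field of one variable.

The Puiseux expansions of $P$ in $t$ as $z\to-\infty$ and as $z\to0$ define two places, $\mathfrak p_\infty$ and $\mathfrak p_0$. From \eqref{coords} and the limits above we have
\begin{equation}\label{ends}
t\equiv1/b,\ \ |P|>1,\ \ |F|\leq1\quad\text{at }\mathfrak p_\infty;\qquad |t|>1,\ \ |p|\leq|t|,\ \ F\equiv0\quad\text{at }\mathfrak p_0 .
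\end{equation}

\begin{lemma}\label{polesF}
At a place with $|F|>\max(1,|t|)$ we have $t\equiv1/b$ and $|F|=|P|=|1-bt|^{-2}$.
\end{lemma}
\begin{proof}
Let $T=h/\tau$ and $\Lambda=\max(|F|,|P|,|T|)$. Choose $\eps$ with $|\eps|=1/\Lambda$, and let $\hat F,\hat P,\hat T$ be the complex numbers congruent to $\eps F,\eps P,\eps T$. By \eqref{AD},
\begin{align*}
D/\tau&=(F+T)L-\psi-P\Pi+P(\Pi-v)/\tau,\\
A/\tau&=-F\Pi L+\big((\Pi-v)\psi-h\Pi L\big)/\tau+P\big(\Pi-(\Pi-v)/\tau\big)(L+\Pi).
\end{align*}
Here $(\Pi-v)\psi-h\Pi L$ is divisible by $v^3$, and $L+\Pi$ by $v^2$. So for $v=\eps s$ the last two terms of $A/\tau$ have coefficients of absolute value at most $|\eps|^2\max(1,|t|)$. It follows that
$$\frac{A}{\eps^2FD}\equiv\frac{s^2}{1-(\hat F+\hat P+\hat T)s+\hat P\hat Ts^2}.$$
If $\hat P\hat T\neq0$, then $t\equiv-1/a$, and \eqref{gamma} gives $|\gamma|=\Lambda^2$ and $|F|=\Lambda^3$, which is absurd. So $\hat P\hat T=0$. The coefficient of $s^k$ vanishes, hence $\hat F+\hat P+\hat T=0$. Exactly one of $\hat P,\hat T$ is therefore nonzero.

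Suppose that $\hat T\neq0$. Then $\tau\equiv0$ and $\gamma=\tau(F+T)\equiv0$, and \eqref{gamma} gives $p\equiv1+b/a$. If $l<0$, we read from \eqref{AD} that
$$\bar D=\bar P(\Pi-v)=\bar Phv^2+\cdots,\qquad\bar A/\bar D=\bar p\psi-\bar L-\Pi=-\bar p(1+v+\cdots).$$
This contradicts Lemma \ref{roots}. If $l>0$, we use the expansion in $w$. Since $y=\gamma p\equiv0$ and $S=p\tau\equiv0$, we get $\Phi\equiv L-p\psi$. The coefficient of $w^l$ gives $m_l=(1-\bar p)m_l$, which is false.

So $\hat P\neq0$. This means that $|F|=|P|=\Lambda$ and $|\gamma+\tau P|<|\tau P|$. By \eqref{gamma},
\begin{equation}\label{size}
|(1-bt)P-1|^2=|t\tau P| .
\end{equation}
If $t\not\equiv1/b$, the left side equals $\max(1,|t|)^2|P|^2$, which is too large. Hence $t\equiv1/b$, and \eqref{size} gives $|P|=|1-bt|^{-2}$.
\end{proof}

\begin{lemma}\label{contact}
We have $[\calF:\C(t)]\leq2$. Moreover, there is one power series $\gamma_*\in\C[[\tau]]$ such that $|\gamma-\gamma_*|\leq|\tau|^{k-1}$ at every zero of $\tau$.
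\end{lemma}
\begin{proof}
At a zero of $\tau$ we have $t\equiv-1/a$, so $|F|\leq1$ by Lemma \ref{polesF}. Thus $\gamma\equiv h$. By \eqref{gamma}, $|P|\leq1$ and $\bar P$ is one of the two simple roots of $a((1+b/a)P-1)^2=h$. By \eqref{calP} and Lemma \ref{ift}, $\tau$ has at most two zeros, and they are simple. This proves the first claim.

The polynomial $B=\tau+(\tau-1)(hv+\cdots)$ has a root $v_*=\tau/h+\cdots\in\C[[\tau]]$. Put
$$\gamma_*=\tau\psi(v_*)/L(v_*)=h+\cdots\in\C[[\tau]] .$$
Fix a zero of $\tau$ and replace $\gamma$ by $\gamma_*$ in \eqref{AD}, keeping $P$. Then $A$ and $D$ both vanish at $v_*$, and $\bar D=-hv+\cdots$. After cancelling $v-v_*$ we see that all coefficients of $A/D$ have absolute value at most $1$. Hence $|\calP(\tau,P,\gamma_*)|\leq|\tau|^{k-1}$. On the other hand $\calP(\tau,P,\gamma)=0$ and $\gamma\equiv\gamma_*\equiv h$. By \eqref{calP}, the difference quotient of $\calP$ between $\gamma$ and $\gamma_*$ is congruent to $h^{k-2}\neq0$. The second claim follows.
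\end{proof}

\begin{proof}[Proof of Theorem \ref{thminus}]
We first show that $F$ has no pole with $|t|>1$. Such a pole differs from $\mathfrak p_0$, so by Lemma \ref{contact} it is a simple pole of $t$. There $|\gamma|>|t|$, and \eqref{gamma} forces $|P|>1$, hence $|P|\geq|t|$. Then $|F|=|P|^2>|t|$, contrary to Lemma \ref{polesF}.

Suppose that $F$ is not constant. By Lemma \ref{polesF} and \eqref{ends}, its poles are zeros of $1-bt$ other than $\mathfrak p_\infty$. So $[\calF:\C(t)]=2$, and $1-bt$ has simple zeros at $\mathfrak p_\infty$ and at one more place $\mathfrak q$. The only pole of $F$ is a double pole at $\mathfrak q$.

Let $\iota$ be the nontrivial automorphism of $\calF$ over $\C(t)$, and put
$$H=(F-\iota F)^2\in\C(t).$$
The only pole of $H$ has order four and lies at $t=1/b$. Since $F-\iota F$ is nonzero and changes sign under $\iota$, the function $H$ is not a square in $\C(t)$. By Lemma \ref{contact}, $H$ vanishes at $\tau=0$ to order at least $2(k-2)$. If $k\geq4$, then $H$ must be a constant multiple of $\tau^4/(1-bt)^4$, which is a square. This is a contradiction.

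Let $k=3$ and $l\geq2$. We count the zeros of $P$. In the expansion in $w$ put $w=s/y=Ps/\gamma$. Then $B$, $L$, $p\psi$ and $\Delta$ are polynomials in $t,P,1/\gamma,s$. By \eqref{gamma}, $1/\gamma$ is a rational function of $(P,t)$ which is regular along $P=0$ and equals $-t$ there. At $P=0$ the formula for $\Phi$ reduces to $(1+m_1ts)/(1-s)$. So the relation $y^{-l}(\Phi_l-m_l)=0$ restricts to $1+m_1t=0$ on $P=0$. By Lemma \ref{ift}, $P$ has at most one zero with $|t|\leq1$, and that zero is simple. By \eqref{ends}, $P$ vanishes at $\mathfrak p_0$ to order at most two.

However, $P$ has a double pole at $\mathfrak q$. It also has a double pole at $\mathfrak p_\infty$, where $|\gamma|\leq1$ and so \eqref{size} holds. Thus $P$ has at least four zeros, and it must vanish at a second pole of $t$. At that place \eqref{gamma} gives $|\gamma|<|t|$, that is $F\equiv0$. So $F$ vanishes at both poles of $t$, and $H$ has a zero of order at least two at $t=\infty$. Therefore $H$ is a constant multiple of $\tau^2/(1-bt)^4$, again a square. This contradiction shows that $F$ is constant.
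\end{proof}

\begin{remark}\label{open}
For $k\geq3$, the proofs show that the two conditions $(\mathrm C_1),(\mathrm C_k)$, or $(\mathrm C_{-1}),(\mathrm C_{-k})$, already make the Cauchy-Stieltjes transform of $\bX+\bY$ algebraic. We do not know whether they imply \eqref{GIG}. The question is also left open for every other pair of exponents not listed in Theorem \ref{thpairs}. Among triples, our results do not cover those containing neither $1$ nor $-1$, or those of the form $\pm(1,-k,-l)$ with $k,l\geq2$.
\end{remark}

\end{document}
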